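\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\begin{document}
\title{List coloring plane graphs with non-adjacent crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that every graph drawn in the plane with its crossings at mutual
distance at least two has Alon--Tarsi number at most five, and so it is
$5$-choosable. This extends the $5$-color theorem of Kr\'al' and Stacho to list
coloring at the cost of one unit of distance. The best previous result, due to
Dvo\v r\'ak, Lidick\'y and Mohar, required distance at least $15$.
\end{abstract}

\section{Introduction}

Planar graphs are $4$-colorable~\cite{bib-appel,bib-robertson}. When each vertex
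must take a color from its own list, lists of size five are
sufficient~\cite{bib-thomassen} and lists of size four are not~\cite{bib-voigt}.
We study how closely crossings can be packed in a drawing before five colors
stop being enough. As usual, edges with a common end-vertex do not cross, so
each crossing has four end-vertices. The {\em distance} between two crossings
is the length of a shortest path from an end-vertex of one to an end-vertex of
the other. The graph $K_6$ shows that some condition on the distance is needed.

Crossings at distance at least one are called {\em independent}. Kr\'al' and
Stacho~\cite{bib-kral} proved the conjecture of Albertson~\cite{bib-albertson}
that graphs with independent crossings are $5$-colorable. Much less is known for
lists. Recall that a graph is {\em $k$-choosable} if it has a proper coloring
from any lists of size $k$. Dvo\v r\'ak, Lidick\'y and Mohar~\cite{bib-dlm}
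proved that a graph is $5$-choosable if its crossings are at mutual distance at
least $15$. We lower this distance to two, and we obtain a stronger conclusion.

The {\em graph polynomial} of a graph $H$ is $P_H=\prod_{uv\in E(H)}(x_u-x_v)$,
where the ends of each edge are ordered arbitrarily. The {\em Alon--Tarsi
number} of $H$ is the least $k$ such that $P_H$ contains a monomial with all
exponents less than $k$. A graph with Alon--Tarsi number at most $k$ is
$k$-choosable~\cite{bib-alon}, and it is also $k$-paintable, that is, on-line
$k$-choosable~\cite{bib-schauz}. Our main result is the following.

\begin{theorem}
\label{thm-main}
If a graph is drawn in the plane so that every two crossings are at distance at
least two, then its Alon--Tarsi number is at most five. In particular, it is
$5$-choosable and $5$-paintable.
\end{theorem}

The result of Kr\'al' and Stacho is stated in terms of {\em cyclic} colorings of
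plane graphs, in which the vertices of each face get distinct colors. Drawing
the missing diagonals into the faces of size four puts Theorem~\ref{thm-main}
into the same form.

\begin{corollary}
Let $G$ be a plane graph whose faces are bounded by cycles of length three and
four. If no two faces of size four share a vertex or are joined by an edge, then
$G$ has a cyclic coloring from any lists of size five.
\end{corollary}

The number five is optimal, as $K_5$ has a drawing with one crossing. The
distance two is within one of optimal. We do not settle the remaining case of
distance one, where $5$-colorability is known and $5$-choosability stays open.
Thus Theorem~\ref{thm-main} strengthens the conclusion of~\cite{bib-kral} under
a slightly stronger hypothesis; see Section~\ref{sect-final}.

Let us review the other related results. Graphs in which every edge is crossed
at most once are $6$-colorable~\cite{bib-borodin}. Azarija, Erman, Kr\'al', Krnc
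and Stacho~\cite{bib-azarija} extended the theorem of~\cite{bib-kral} to
vertex-disjoint faces of any size. Graphs with at most two crossings are
$5$-choosable~\cite{bib-campos,bib-dls}. Yang, Wang, Wang and
Lih~\cite{bib-yang} proved that graphs with independent crossings are
$6$-choosable, and He, Li, Wang and Yang~\cite{bib-he} recently extended this
bound to weak degeneracy. The theorem of~\cite{bib-dlm} also allows lists of
size four at some mutually distant vertices, which we do not consider. For
graphs without crossings, Theorem~\ref{thm-main} is due to Zhu~\cite{bib-zhu}.

The proofs in~\cite{bib-dlm,bib-he,bib-yang,bib-zhu} use induction along the
outer face, following Thomassen. Ours uses discharging and identification of
vertices, as do~\cite{bib-kral} and the proof of the Five Color Theorem
in~\cite{bib-kainen}. Identification is normally unavailable in list coloring,
because the two vertices may have different lists. However, it is compatible
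with the graph polynomial, and the parallel edges that it creates can be removed
along a clique (Lemma~\ref{lm-merge}). Identifications are also combined with
the graph polynomial in the recent preprint~\cite{bib-preprint} on planar graphs
without adjacent triangles. The identifications in our Lemmas~\ref{lm-free5}
and~\ref{lm-adjacent} are modeled on those in~\cite{bib-kral}, and the language
of marked faces follows~\cite{bib-he}.

\section{Preliminaries}
\label{sect-prelim}

We prove a version of Theorem~\ref{thm-main} with a precolored triangle. This
section contains the algebraic tools and the statement of that version. In
Section~\ref{sect-reduce}, we exclude several configurations from the inside of
an innermost short cycle of a minimal counterexample. In
Sections~\ref{sect-rules}--\ref{sect-vertices}, we show by discharging that one
of them must be present.

Graphs are simple. Multigraphs may have parallel edges but no loops, and
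parallel edges are counted with multiplicity both in degrees and in the graph
polynomial. For rational polynomials $f$ and $g$, we write $f\equiv g$ if $f-g$
lies in the ideal generated by the fifth powers of the variables. So
$f\not\equiv 0$ if and only if $f$ contains a monomial with all exponents at
most four.

Let $T=t_1t_2t_3$ be a triangle in a multigraph $H$, and let
$\mu=x_{t_1}^4x_{t_2}^3x_{t_3}^2$. We call $H$ {\em $T$-good} if
$\mu P_H\not\equiv0$. Since $\mu P_T\equiv\pm(x_{t_1}x_{t_2}x_{t_3})^4$, this
holds if and only if $P_{H-E(T)}$ contains a monomial that has exponent zero at
the vertices of $T$ and exponent at most four elsewhere. The polynomial of a
subgraph divides $P_H$. Hence, if $H$ is $T$-good, then each subgraph of $H$
has Alon--Tarsi number at most five, and it is $T$-good if it contains $T$.

\begin{lemma}
\label{lm-delete}
Let $v\notin V(T)$ be a vertex of degree at most four in a multigraph $H$. If
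$H-v$ is $T$-good, then $H$ is $T$-good.
\end{lemma}

\begin{proof}
If $v$ has degree $k$, then the coefficient of $x_v^k$ in $\mu P_H$ is
$\pm\mu P_{H-v}$.
\end{proof}

Let $u$ and $u'$ be distinct non-adjacent vertices, and let $K$ be a set of
pairwise adjacent common neighbors of $u$ and $u'$. To {\em merge $u$ and $u'$
along $K$} is to identify $u$ with $u'$ and then delete one edge between the new
vertex and each vertex of $K$. Adjacent vertices remain distinct and adjacent,
so the triangle $T$ survives, and we keep its name.

\begin{lemma}
\label{lm-merge}
Let $H'$ be obtained from a multigraph $H$ by merging $u$ and $u'$ along $K$. If
$H'$ is $T$-good, then $H$ is $T$-good.
\end{lemma}

\begin{proof}
Let $h(s,t)=s^4+s^3t+s^2t^2+st^3+t^4$. For any two vertices $v$ and $v'$,
\begin{equation}
\label{eq-h}
(x_v-x_{v'})\,h(x_v,x_{v'})=x_v^5-x_{v'}^5\equiv0\;.
\end{equation}
Divide $h(x_u,t)$ by the monic polynomial $\pi(t)=\prod_{z\in K}(t-x_z)$. This
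gives polynomials $g$ and $r$ with
$$h(x_u,t)=\pi(t)g(t)+r(t)\;,$$
where $r$ has degree less than $|K|$ in $t$. Since $r(x_z)=h(x_u,x_z)$ for
$z\in K$, Lagrange interpolation yields
$$r(t)=\sum_{z\in K}h(x_u,x_z)\prod_{z'\in K\setminus\{z\}}
\frac{t-x_{z'}}{x_z-x_{z'}}\;.$$
Let $W$ be the graph polynomial of the complete graph on $K\cup\{u\}$.
Multiplication by $W$ clears the denominators and leaves the factor $x_u-x_z$ in
the term of $z$. So $Wr(x_{u'})\equiv0$ by (\ref{eq-h}), and therefore
\begin{equation}
\label{eq-W}
W\,\pi(x_{u'})\,g(x_{u'})\equiv W\,h(x_u,x_{u'})\;.
\end{equation}

Let $H_0$ be obtained from $H$ by deleting one edge $u'z$ for each $z\in K$.
Then $P_H=\pm P_{H_0}\pi(x_{u'})$, and $W$ divides $P_{H_0}$. It follows from
(\ref{eq-W}) that
$$\mu P_H\,g(x_{u'})\equiv\pm\mu P_{H_0}\,h(x_u,x_{u'})\;.$$
By (\ref{eq-h}), we may replace $x_{u'}$ with $x_u$ in the factor $\mu P_{H_0}$
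on the right. This turns the factor into $\pm\mu'P_{H'}$, where $x_u$ is the
variable of the new vertex and $\mu'$ is the monomial of $T$ in $H'$. The
coefficient of $x_{u'}^4$ in $\mu'P_{H'}\,h(x_u,x_{u'})$ is
$\mu'P_{H'}\not\equiv0$. Hence $\mu P_H\not\equiv0$.
\end{proof}

We now turn to drawings. A {\em marked graph} is a plane graph $G$ whose outer
face is bounded by a triangle $T$, together with a set of {\em marked} faces.
Each marked face is bounded by an induced $4$-cycle, and no two marked faces
share a vertex or are joined by an edge. A vertex on no marked face is
{\em free}. The graph $G^+$ is obtained from $G$ by adding both diagonals of
every marked face. We call $G$ {\em good} if $G^+$ is $T$-good.

\begin{theorem}
\label{thm-marked}
Every marked graph is good.
\end{theorem}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-marked}. Indeed, consider a
drawing as in Theorem~\ref{thm-main} and a crossing of edges $ac$ and $bd$. No
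other edge crosses these two. Remove them, and draw (or redraw) the edges $ab$,
$bc$, $cd$ and $da$ closely along them so that they bound a face. Mark this
face. After doing so for all crossings, enclose the drawing in a new triangle
$T$. The result is a marked graph $G$, and $G^+$ contains the original graph.

A marked graph is {\em complete} if all its unmarked faces are triangles.

\begin{lemma}
\label{lm-complete}
Every marked graph is a subgraph of a complete marked graph with the same outer
triangle and the same marked faces.
\end{lemma}

\begin{proof}
First make the graph connected by adding paths of length two with new middle
vertices. Then consider each unmarked face with a boundary walk $w_1\ldots w_m$,
$m\ge4$. Insert a new cycle $y_1\ldots y_m$ into the face, join $y_i$ to $w_i$
and $w_{i+1}$ (indices modulo $m$), and add a vertex adjacent to all of
$y_1,\ldots,y_m$. The graph remains simple, and every new edge has a new, and
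thus free, end-vertex.
\end{proof}

Suppose that Theorem~\ref{thm-marked} fails. By Lemma~\ref{lm-complete}, it
fails for a complete marked graph. A {\em minimal counterexample} is such a
graph with the fewest marked faces and, subject to that, with the fewest
vertices. We fix a minimal counterexample $G$ with outer triangle $T$. Note that
$G\neq T$, and that every marked graph with fewer marked faces than $G$ is good,
whether it is complete or not.

The {\em degree} $\deg(v)$ of a vertex $v$ of $G$ is its degree in $G$, and the
{\em cyclic degree} of $v$ is its degree in $G^+$. The two are equal if $v$ is
free, and otherwise the cyclic degree is larger by one. A {\em $k$-vertex} is a
vertex of degree $k$. A cycle of $G$ is {\em separating} if there are vertices
both inside and outside it.

\section{Reducible configurations}
\label{sect-reduce}

The precolored triangle allows us to cut $G$ along triangles.

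\begin{lemma}
\label{lm-sep}
Every triangle of $G$ bounds a face.
\end{lemma}

\begin{proof}
Otherwise $G$ has a separating triangle $S$. Let $G_1$ and $G_2$ be the parts of
$G$ outside and inside $S$, both including $S$. They are complete marked graphs
with outer triangles $T$ and $S$, and they are good by minimality. We have
$$P_{G^+}=\pm P_{G_1^+}\,P_{G_2^+-E(S)}\;.$$
The second factor contains a term $\lambda M$, where $\lambda\ne0$ and $M$ is a
monomial in the variables of the vertices inside $S$ with all exponents at most
four. This factor is homogeneous, so none of its other monomials is divisible by
$M$. Viewing $\mu P_{G^+}$ as a polynomial in the variables inside $S$, we see
that the coefficient of $M$ is $\pm\lambda\mu P_{G_1^+}\not\equiv0$. So $G$ is
good, a contradiction.
\end{proof}

Next, we exclude vertices of small cyclic degree.

\begin{lemma}
\label{lm-mindeg}
Every vertex of $G$ that is not on $T$ has cyclic degree at least five.
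\end{lemma}

\begin{proof}
Let $v\notin V(T)$ have cyclic degree at most four. By Lemma~\ref{lm-delete}, it
is enough to show that $G^+-v$ is $T$-good. If $v$ lies on a marked face $vbcd$,
let $G'=G-v+bd$. Then $G'$ is a marked graph with fewer marked faces, and
$G'^+=G^+-v$.

Assume that $v$ is free. If $\deg(v)=3$, then $G-v$ is a smaller complete marked
graph. Otherwise, the neighbors of $v$ form a cycle $v_1v_2v_3v_4$. If none of
them is free, then this cycle bounds a marked face. All other faces then contain
$v$, which is impossible as $v\notin V(T)$. So we may assume that $v_1$ is free.
The vertices $v_1$ and $v_3$ are non-adjacent by Lemma~\ref{lm-sep}. Hence
$G'=G-v+v_1v_3$ is a smaller complete marked graph, and $G'^+$ contains $G^+-v$.
\end{proof}

To merge two vertices, we need to know all their common neighbors. We therefore
work in a part of $G$ without separating $4$-cycles. If $G$ has a separating
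$4$-cycle, let $C$ be one with the fewest vertices inside it. Otherwise, let
$C=T$. Let $D$ be the closed disc bounded by $C$. The vertices inside $C$ are
called {\em inner}. There is at least one inner vertex, and no inner vertex lies
on $T$.

\begin{lemma}
\label{lm-C}
The following hold in $G$.
\begin{enumerate}
\item[(a)] The cycle $C$ is induced.
\item[(b)] A $4$-cycle that has all its vertices in $D$ and contains an inner
vertex has a chord or bounds a marked face.
\item[(c)] No inner vertex is adjacent to two non-adjacent vertices of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A chord of a separating $4$-cycle would split one side of the cycle into two
triangular regions. Both would be faces by Lemma~\ref{lm-sep}, and so that side
would contain no vertex. This proves (a).

By (a), a cycle as in (b) is drawn in $D$. It has fewer vertices inside it than
$C$, so it is not separating. A side that contains no vertex either contains a
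chord or is a face of size four. This proves (b).

Suppose that $C=c_1c_2c_3c_4$ and that an inner vertex $v$ is adjacent to $c_1$
and $c_3$. As above, the cycles $vc_1c_2c_3$ and $vc_1c_4c_3$ are not
separating. Each has a vertex of $C$ outside it, so neither has a vertex inside
it. Thus $v$ is the only inner vertex. Its cyclic degree is then at most four,
contrary to Lemma~\ref{lm-mindeg}.
\end{proof}

The {\em link} of an inner vertex $v$ is the cyclic sequence of its neighbors in
$G$, in their order around $v$. It is a cycle of $G^+$. If $v$ lies on a marked
face, then one edge of the link is a diagonal of this face.

\begin{lemma}
\label{lm-link}
Let $v$ be an inner vertex, and let $u$ and $u'$ be two non-consecutive vertices
of its link. Assume that each of $u$ and $u'$ is free or lies on a marked face
containing $v$. Then $u$ and $u'$ are non-adjacent in $G^+$, and each of their
common neighbors in $G^+$ other than $v$ is a vertex of the link consecutive to
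both of them.
\end{lemma}

\begin{proof}
The two neighbors of $v$ on a marked face containing $v$ are consecutive in the
link. So we may assume that $u'$ is free, and thus all edges of $G^+$ at $u'$
belong to $G$. If $uu'$ were an edge, then $vuu'$ would bound a face by
Lemma~\ref{lm-sep}, and $u$ and $u'$ would be consecutive.

Let $r\ne v$ be a common neighbor of $u$ and $u'$ in $G^+$. If $ur$ is a
diagonal, then $u$ and $r$ are the two neighbors of $v$ on its marked face, and
they are consecutive in the link. Otherwise, $vuru'$ is a $4$-cycle of $G$. One
of $u$ and $u'$ is inner by Lemma~\ref{lm-C}(c), so $r$ lies in $D$. The cycle
does not bound a marked face, as $u'$ is free. By Lemma~\ref{lm-C}(b) it has a
chord, which must be $vr$. The triangle $vur$ bounds a face, so again $r$ is a
vertex of the link consecutive to $u$. In both cases $vru'$ is a triangle of
$G$. It bounds a face, so $r$ is also consecutive to $u'$.
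\end{proof}

We can now carry out the classical reduction of a vertex of degree five.

\begin{lemma}
\label{lm-free5}
Every free inner vertex has degree at least six.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-mindeg}, we only need to exclude a free inner $5$-vertex $v$.
Suppose first that three consecutive vertices $v_1$, $v_2$ and $v_3$ of its link
are not free. They form a path in $G$, so they lie on the same marked face. The
only faces at $v_2$ are then this face and the triangles $vv_1v_2$ and
$vv_2v_3$. Thus $v_2$ is not on $T$ and has cyclic degree four, contrary to
Lemma~\ref{lm-mindeg}.

It follows that the link contains two non-consecutive free vertices $u$ and
$u'$. Let $r$ be the vertex of the link consecutive to both. By
Lemma~\ref{lm-link}, $u$ and $u'$ are non-adjacent in $G^+$, and their only
common neighbors are $v$ and $r$. Merge $u$ and $u'$ along $\{v,r\}$. The
resulting graph is simple and $v$ has degree four in it. Delete $v$.

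We obtain $G'^+$, where $G'$ arises from $G-v$ by identifying $u$ and $u'$
across the new face and collapsing the resulting face of size two to an edge.
Since $u$ and $u'$ are free, $G'$ is a complete marked graph with the same
marked faces as $G$. It is good by minimality, and so $G$ is good by
Lemmas~\ref{lm-delete} and~\ref{lm-merge}.
\end{proof}

The last two lemmas concern a marked face $Q=abcd$ such that $a$ and $b$ are
inner. Inner vertices of $Q$ have degree at least four by
Lemma~\ref{lm-mindeg}. Every neighbor of a vertex of $Q$ is free or lies on $Q$.
Hence Lemma~\ref{lm-link} applies to all non-consecutive pairs in the link of an
inner vertex of $Q$. Let $y$ be the third vertex of the triangular face
containing the edge $ab$.

All reductions of $Q$ have the same form. We perform one or two mergers in $G^+$
and then delete a set $X$ of inner vertices, where $X=\{a,b\}$ or
$X=\{a,b,c\}$. The following conditions will hold.
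\begin{enumerate}
\item[(i)] The merged vertices appear on the boundary of the face of $G-X$ that
contains $Q$, and different groups of merged vertices do not interleave there.
\item[(ii)] After the mergers, every pair of parallel edges has an end in $X$.
\item[(iii)] The vertices of $X$ can then be deleted one by one so that each has
degree at most four when it is deleted.
\end{enumerate}
These conditions give a contradiction. By (i), the identifications can be drawn
inside a face of $G-X$. By (ii), the final graph is simple. Both diagonals of
$Q$ have disappeared, and no merged vertex lies on another marked face. So the
final graph is $G'^+$ for a marked graph $G'$ whose marked faces are those of
$G$ other than $Q$. The graph $G'$ is good, and hence $G$ is good by (iii) and
Lemmas~\ref{lm-delete} and~\ref{lm-merge}.

One merger is used repeatedly. Suppose that $\deg(a)=4$, and let $d,x,y,b$ be
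the link of $a$. By Lemma~\ref{lm-link}, the vertices $d$ and $y$ are
non-adjacent in $G^+$, and their common neighbors are $a$, $x$ and $b$. Let
$H_a$ be the multigraph obtained from $G^+$ by merging $d$ and $y$ along
$\{a,x\}$ into a vertex $w$. The only parallel edges of $H_a$ are two edges
$wb$. The vertex $a$ has degree four in $H_a$, while $b$ and $c$ have the same
degrees as in $G^+$.

\begin{lemma}
\label{lm-adjacent}
No marked face contains two adjacent inner vertices of degree at most five.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be such vertices on a marked face $abcd$, with
$\deg(a)\le\deg(b)$. Let $X=\{a,b\}$. In each of the cases below, the mergers
leave $a$ with degree four and $b$ with degree five, so we can delete $a$ and
then $b$.
\begin{itemize}
\item If $\deg(a)=\deg(b)=4$, we use the multigraph $H_a$.
\item If $\deg(a)=4$ and $\deg(b)=5$, let $a,y,z,y',c$ be the link of $b$. By
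Lemma~\ref{lm-link}, $c$ and $y$ are non-adjacent in $G^+$, and their only common
neighbors are $a$ and $b$. Merge $c$ and $y$ along $\{a,b\}$. No parallel edges
remain, and the degrees of $a$ and $b$ drop from five and six to four and five.
\item If $\deg(a)=\deg(b)=5$, let $d,x,s,y,b$ be the link of $a$ and let
$a,y,z,y',c$ be the link of $b$. By Lemma~\ref{lm-link}, $d$ and $s$ are
non-adjacent in $G^+$, and their only common neighbors are $a$ and $x$. Merge
them along $\{a,x\}$ into a vertex $w'$.

As in the previous case, $c$ and $y$ are non-adjacent in $G^+$, and their only
common neighbors in $G^+$ are $a$ and $b$. After the first merger they have
exactly one more common neighbor, namely $w'$. The vertices $a$, $b$ and $w'$
are pairwise adjacent, the edge $bw'$ being the former diagonal $bd$. Merge $c$
and $y$ along $\{a,b,w'\}$. No parallel edges remain. The degree of $a$ has
dropped from six to four, and that of $b$ from six to five. The new face of
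$G-X$ has the boundary walk $d,x,s,y,z,y',c$, on which the pairs $\{d,s\}$ and
$\{y,c\}$ do not interleave.
\end{itemize}
Conditions (i)--(iii) hold in all three cases.
\end{proof}

\begin{lemma}
\label{lm-46}
There is no marked face $abcd$ such that $a$, $b$ and $c$ are inner,
$\deg(a)=4$, $\deg(b)=6$ and $\deg(c)\le5$.
\end{lemma}

\begin{proof}
Suppose that there is such a face, and let $X=\{a,b,c\}$. Let $a,y,z,z',y',c$ be
the link of $b$. The link of $c$ has the form $b,y',\ldots,d$ and has length
four or five. Lemma~\ref{lm-link}, applied to $b$ and to $c$, shows that $y'$ is
adjacent in $G^+$ to neither $y$ nor $d$. So $y'$ is not adjacent to $w$ in
$H_a$. We perform one more merger in $H_a$.
\begin{itemize}
\item Let $\deg(c)=4$. By Lemma~\ref{lm-link}, $z$ and $y'$ are non-adjacent in
$G^+$, and their only common neighbors are $b$ and $z'$. The same holds in
$H_a$, because $y'$ is not adjacent to $w$. Merge $z$ and $y'$ along $\{b,z'\}$.
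\item Let $\deg(c)=5$. By Lemma~\ref{lm-link}, the only common neighbors of $y'$
and $d$ in $G^+$ are $b$ and $c$, and the only common neighbor of $y'$ and $y$
is $b$. So the only common neighbors of $y'$ and $w$ in $H_a$ are $b$ and $c$.
Merge $y'$ and $w$ along $\{b,c\}$.
\end{itemize}
The boundary walk of the new face of $G-X$ begins with $d,x,y,z,z',y'$. We have
merged the pairs $\{d,y\}$ and $\{z,y'\}$ in the first case, and the triple
$\{d,y,y'\}$ in the second. So (i) holds. In both cases, the only parallel edges
are incident with $b$, which gives (ii). Finally, $a$, $c$ and $b$ now have
degrees four, five and six, respectively, and they are pairwise adjacent.
Deleting them in this order gives (iii).
\end{proof}

\section{Discharging rules}
\label{sect-rules}

Charge is placed only in the disc $D$, and adjacency refers to $G$ from now on.
Every inner vertex $v$ starts with $\deg(v)-6$ units of charge. Every marked face
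in $D$ starts with $2$ units. Every vertex of $C$ starts with one unit for each
of its inner neighbors.

Let $\ell\in\{3,4\}$ be the length of $C$. Suppose that $D$ contains $n$ inner
vertices and $q$ marked faces. By Euler's formula, there are $3n+\ell-3-q$ edges
inside $C$. Since $C$ is induced, each of them contributes exactly two units to
the charge of the vertices. The total charge is thus
\begin{equation}
\label{eq-total}
2(3n+\ell-3-q)-6n+2q=2\ell-6\;.
\end{equation}
We move the charge according to three rules.

\begin{description}
\item[Rule R1] A marked face sends $6-k$ units of charge to each of its inner
$k$-vertices with $k\in\{4,5\}$.
\item[Rule R2] A marked face receives $k-6$ units of charge from each of its
inner $k$-vertices with $k\ge7$.
\item[Rule R3] If a marked face in $D$ has exactly one vertex on $C$, then it
receives $2$ units of charge from this vertex.
\end{description}

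The next two sections show that the total final charge exceeds $2\ell-6$.

\section{Final charge of faces}
\label{sect-faces}

After Rules R1 and R2 are applied, a marked face in $D$ has charge
$2+\sum(\deg(v)-6)$, where the sum is over its inner vertices. We treat the
faces that avoid $C$ first.

\begin{lemma}
\label{lm-finner}
A marked face with four inner vertices has non-negative final charge.
\end{lemma}

\begin{proof}
Otherwise, the degrees of its vertices sum to at most $21$. By
Lemma~\ref{lm-adjacent}, we can label the face $abcd$ so that $b$ and $d$ have
degree at least six. Then $8\le\deg(a)+\deg(c)\le9$, and consequently
$\deg(b)+\deg(d)\le13$. By symmetry, we may assume that $\deg(a)=4$,
$\deg(c)\le5$ and $\deg(b)=6$. This contradicts Lemma~\ref{lm-46}.
\end{proof}

\begin{lemma}
\label{lm-fboundary}
A marked face in $D$ that meets $C$ has either one vertex or two adjacent
vertices on $C$, and its final charge is non-negative.
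\end{lemma}

\begin{proof}
Suppose that two opposite vertices of the face lie on $C$. They are
non-adjacent, so the other two vertices lie on $C$ by Lemma~\ref{lm-C}(c). The
face is then the whole inside of $C$, which is impossible as there is an inner
vertex. This proves the first claim.

If the face has two vertices on $C$, then one of its two inner vertices has
degree at least six by Lemma~\ref{lm-adjacent}. Its final charge is at least
$2+0-2=0$. If the face has one vertex on $C$, then at least one of its three
inner vertices has degree at least six, again by Lemma~\ref{lm-adjacent}. It
sends at most $4$ units by Rule R1 and receives $2$ units by Rule R3. Its final
charge is at least $2-4+2=0$.
\end{proof}

\section{Final charge of vertices}
\label{sect-vertices}

Inner vertices on marked faces end with zero charge by Rules R1 and R2. Free
inner vertices keep their initial charge, which is non-negative by
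Lemma~\ref{lm-free5}. Only the vertices of $C$ remain to be considered.

\begin{lemma}
\label{lm-vboundary}
The total final charge of the vertices of $C$ is greater than $2\ell-6$.
\end{lemma}

\begin{proof}
Every vertex of $C$ has an inner neighbor. Otherwise, its two edges on $C$ would
lie on a common face in $D$. This face is not marked by
Lemma~\ref{lm-fboundary}, and it is not a triangle because $C$ is induced and has
a vertex inside it. Hence, if Rule R3 never applies, the vertices of $C$ have
total charge at least $\ell>2\ell-6$.

A vertex that sends charge by Rule R3 does so only once, and it has two inner
neighbors on its marked face. So every vertex of $C$ has non-negative final
charge. Suppose that Rule R3 applies to a vertex $c$. The two neighbors of $c$
on $C$ lie neither on the marked face of $c$ nor on any other marked face. They
are therefore free and keep their charge. If $\ell=3$, they have at least
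$2>2\ell-6$ units together.

Let $\ell=4$. If a free vertex of $C$ had only one inner neighbor $v$, then both
its faces in $D$ would be triangles containing $v$. The vertex $v$ would then be
adjacent to two opposite vertices of $C$, contrary to Lemma~\ref{lm-C}(c). So the
two neighbors of $c$ on $C$ have at least $4>2\ell-6$ units together.
\end{proof}

Lemmas~\ref{lm-finner}--\ref{lm-vboundary} contradict (\ref{eq-total}). This
completes the proof of Theorem~\ref{thm-marked}, and so of
Theorem~\ref{thm-main}.

\section{Final remarks}
\label{sect-final}

When there are no marked faces, our argument only has to reduce separating
triangles and vertices of degree at most five. It thus derives the theorems of
Thomassen~\cite{bib-thomassen} and Zhu~\cite{bib-zhu} in much the same way as
the Five Color Theorem is derived from Euler's formula.

By Theorem~\ref{thm-main}, the least distance between crossings that guarantees
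$5$-choosability is one or two. We were not able to decide between these values.

\begin{problem}
Is every graph drawn in the plane with independent crossings $5$-choosable? Is
its Alon--Tarsi number at most five?
\end{problem}

At distance one, two neighbors of a vertex may lie on different marked faces,
and merging them would make these faces meet. This affects
Lemmas~\ref{lm-free5} and~\ref{lm-46}. For ordinary coloring, Kr\'al' and
Stacho~\cite{bib-kral} overcome the difficulty with $5$-vertices by further
discharging, and they remove every $4$-vertex of a face of size four by a single
identification. In our setting, that identification produces the multigraph
$H_a$. Its two edges $wb$ impose the same condition on a coloring as one edge,
but they give a different graph polynomial. We could dispose of them only when
the vertex $b$ is deleted as well.

\end{document}
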